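\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
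\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[The period-index problem for K\"ahler manifolds]{The period-index problem for non-projective compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d \ge 3$, we construct a compact K\"ahler manifold which carries, for each $n$, a Brauer class of period $n$ and index $n^{2d-2}$. We prove that this is the largest possible index on a fibration in complex tori over a curve and, up to an absolute constant, on any non-projective compact K\"ahler threefold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $X$ be a compact complex manifold of dimension $d$. A \emph{Brauer class} on $X$ is an element $\alpha$ of $\Br'(X) := H^2(X,\cO_X^\times)_{\mathrm{tors}}$. Its \emph{period} $\per(\alpha)$ is its order, and its \emph{index} $\ind(\alpha)$ is the greatest common divisor of the ranks of the $\alpha$-twisted coherent sheaves. The period-index problem asks for which exponents $e$ we have $\ind(\alpha) \mid \per(\alpha)^e$. For projective manifolds the classical candidate is $e = d-1$. De Jong proved this bound for surfaces~\cite{deJong}, and examples of Gabber show that no smaller exponent can work~\cite[Appendice]{CT}.

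Few cases have been treated beyond the projective setting. Period and index coincide on every analytic K3 surface, by Huybrechts and Schr\"oer~\cite{HS}. On a complex torus the exponent $d$ suffices~\cite{EN}, and Hotchkiss showed that $d-1$ does not suffice on a general torus of dimension $d \ge 3$~\cite{Hotchkiss}. The exponent $d$ also suffices for varieties of $K3^{[m]}$-type~\cite{HMSYZ}. These results lead to the following question.

\begin{que}\label{que}
What is the period-index exponent of non-projective compact K\"ahler manifolds of dimension $d$? In particular, does $\ind(\alpha)$ always divide $\per(\alpha)^d$?
\end{que}

We answer the second question in the negative for every $d \ge 3$ and every period $n \ge 2$. The exponent has to be almost twice as large.

\begin{thm}\label{thm-lower}
Let $d \ge 3$. There exists a compact K\"ahler manifold of dimension $d$, which is a principal torus bundle over a projective curve, and which carries for every $n \ge 1$ a Brauer class $\alpha$ with
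$$\per(\alpha) = n \quad\text{and}\quad \ind(\alpha) = n^{2d-2}.$$
There also exists a simply connected compact K\"ahler manifold of dimension $d$ which carries such a class for every odd $n$.
\end{thm}

The classes in the first statement are represented by Azumaya algebras of degree $n^{2d-2}$, so that statement is unchanged if the index is defined with locally free sheaves. The exponent $2d-2$ is the exact one for torus fibrations over curves, whatever their singular fibers.

\begin{thm}\label{thm-upper}
Let $X$ be a compact complex manifold of dimension $d$, and let $f : X \to B$ be a fibration over a projective manifold whose general fiber is a complex torus. Let $\alpha \in \Br'(X)$.
\begin{enumerate}[label=\roman*)]
\item If $\dim B = 1$, then $\ind(\alpha) \mid \per(\alpha)^{2d-2}$.
\item If $\dim B = 2$, then $\ind(\alpha) \mid 2^{d-1}\per(\alpha)^{2d-3}$.
\end{enumerate}
\end{thm}

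Combined with the bimeromorphic classification, this answers the first part of Question~\ref{que} in dimension three.

\begin{thm}\label{thm-three}
Let $X$ be a non-projective compact K\"ahler threefold and let $\alpha \in \Br'(X)$. Then
$$\ind(\alpha) \mid c \cdot \per(\alpha)^4, \qquad c := 2^{10}\cdot 3^4 \cdot 5 \cdot 7,$$
and the factor $c$ can be omitted if $\per(\alpha)$ is prime to $210$. The exponent $4$ cannot be lowered in either statement. It can be replaced by $3$ if the algebraic dimension of $X$ is different from $1$.
\end{thm}

We do not obtain an upper bound for arbitrary compact K\"ahler manifolds of dimension at least four, nor for arbitrary projective threefolds.

The idea behind Theorem~\ref{thm-lower} is as follows. Let $X \to C$ be a torsor under a very general torus $T$ of dimension $g = d-1$. As in Gabber's examples, we take a class of the form $\sum x_i \cup y_i$ with $x_i \in H^1(T,\bZ/n)$ and $y_i \in H^1(C,\bZ/n)$, but with $2g$ terms. We show that the restriction of a twisted reflexive sheaf to a general fiber contains a flat line bundle. Since the dual torus $\hat T$ contains no curve, this line bundle cannot move with the fiber. The twisting then forces all of its $n^{2g}$ translates by $\hat T[n]$ to occur with the same multiplicity. The use of the Bando--Siu theorem to study sheaves on general tori goes back to Voisin~\cite{Voisin} and Verbitsky~\cite{Verbitsky}, and Hotchkiss~\cite{Hotchkiss} brought it to the period-index problem. A two-dimensional torus has many non-flat bundles, and we exclude them by choosing the torsor $X$ very general. Theorem~\ref{thm-upper} is an analogue of the Lang--Tate bound for torsors under abelian varieties~\cite{LT}. Its proof uses projective representations of fundamental groups, in the manner of Elencwajg--Narasimhan~\cite{EN} and Schr\"oer~\cite{Schroer}.

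Section~\ref{sec-prelim} gathers general facts about the index and about sheaves on tori. The examples are constructed in Section~\ref{sec-lower}, and Theorem~\ref{thm-upper} is proven in Section~\ref{sec-upper} with the help of a group-theoretic lemma from the Appendix. We deduce Theorems~\ref{thm-lower} and~\ref{thm-three} in Section~\ref{sec-proofs}.

\section{Preliminaries on twisted sheaves and on tori}\label{sec-prelim}

\subsection{Notation and conventions}

Manifolds are connected. A \emph{fibration} is a surjective holomorphic map with connected fibers between compact complex manifolds. It is a \emph{torus fibration} if its general fiber is a complex torus. A \emph{Zariski open} subset is the complement of a proper closed analytic subset. The algebraic dimension of $X$ is denoted by $a(X)$.

Let $\alpha \in \Br'(X)$ be represented by a \v{C}ech cocycle $(\alpha_{ijk})$ on an open cover $\{U_i\}$. An \emph{$\alpha$-twisted sheaf} is a collection of coherent sheaves $\cF_i$ on $U_i$, with isomorphisms $\phi_{ij} = \phi_{ji}^{-1} : \cF_j \to \cF_i$ on the overlaps such that $\phi_{ij}\phi_{jk}\phi_{ki} = \alpha_{ijk}$. Up to a rank-preserving equivalence, the resulting category depends only on $\alpha$. Pullbacks, proper direct images and tensor operations are defined locally~\cite{Caldararu}. We set $\ind(\alpha) = 0$ if every $\alpha$-twisted sheaf has rank $0$.

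By the Kummer sequence, the Brauer classes killed by $n$ are the images of the classes $\beta \in H^2(X,\mu_n)$. We write $\ind(\beta)$ for the index of the image of $\beta$. Replacing coherent sheaves by local systems of complex vector spaces in the definition above gives the notion of \emph{$\beta$-twisted local system}, which depends only on the image of $\beta$ in $H^2(X,\bC^\times)$. If this image comes from the multiplier of an $r$-dimensional projective representation of $\pi_1(X)$, then there is a $\beta$-twisted local system of rank $r$.

\subsection{General properties of the index}

The first lemma is standard; see~\cite{AW} for part iii).

\begin{lem}\label{lem-basic}
Let $\pi : Y \to X$ be a surjective holomorphic map of compact complex manifolds and let $\alpha \in \Br'(X)$.
\begin{enumerate}[label=\roman*)]
\item We have $\ind(\pi^*\alpha) \mid \ind(\alpha)$.
\item If $\pi$ is generically finite, then $\ind(\alpha) \mid \deg(\pi) \cdot \ind(\pi^*\alpha)$.
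\item If $\ind(\alpha) \ne 0$, then every prime factor of $\ind(\alpha)$ divides $\per(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\pi^*$ preserves ranks, and in ii) the functor $\pi_*$ multiplies them by $\deg(\pi)$. For iii), let $\cF$ be an $\alpha$-twisted sheaf of rank $r > 0$ and let $p$ be a prime not dividing $\per(\alpha)$. Choose a power $k \ge r$ of $p$ with $k \equiv 1$ modulo $\per(\alpha)$. Then $\mathrm{Sym}^k\cF$ is twisted by $\alpha^k = \alpha$, and its rank $\prod_{j=1}^{r-1} (k+j)/j$ is prime to $p$.
\end{proof}

A coherent analytic sheaf on a Zariski open subset need not extend, but flat bundles do.

\begin{lem}\label{lem-flat}
Let $X$ be a compact complex manifold and let $\beta \in H^2(X,\mu_n)$. If some Zariski open subset $U \subset X$ carries a $\beta_{|U}$-twisted local system of rank $r$, then $X$ carries a $\beta$-twisted coherent sheaf of rank $r$.
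\end{lem}

\begin{proof}
Direct images under modifications preserve ranks, so we can assume that $X \setminus U$ is a normal crossing divisor. Represent $\beta$ by a locally constant cocycle $(\beta_{ijk})$ on an open cover $\{U_i\}$ of $X$. The twisted local system consists of local systems $L_i$ on $U_i \cap U$ and of isomorphisms $\phi_{ij}$ with $\phi_{ij}\phi_{jk}\phi_{ki} = \beta_{ijk}$. Let $\cF_i$ be Deligne's extension of $L_i \otimes \cO$ to a vector bundle on $U_i$ with a logarithmic connection whose residues have eigenvalues with real part in $[0,1)$~\cite[II.5.4]{Deligne}. This extension is a $\bC$-linear functor which commutes with restriction to open subsets. So the $\phi_{ij}$ extend to the $\cF_i$ and satisfy the same relations.
\end{proof}

\begin{cor}\label{cor-open}
Let $X$ and $Y$ be compact complex manifolds.
\begin{enumerate}[label=\roman*)]
\item Two classes in $H^2(X,\mu_n)$ which agree on a Zariski open subset have the same index.
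\item Let $Y \dashrightarrow X$ be a dominant meromorphic map of finite degree $\delta$. If $\ind(\gamma) \mid N$ for all $\gamma \in H^2(Y,\mu_n)$, then $\ind(\beta) \mid \delta N$ for all $\beta \in H^2(X,\mu_n)$.
\end{enumerate}
\end{cor}

\begin{proof}
In i), Lemma~\ref{lem-flat} provides a sheaf of rank one twisted by the difference of the two classes, in either order, and we tensor with it. For ii), resolve the map by a modification $\nu : \wt Y \to Y$ and a holomorphic map $\pi : \wt Y \to X$, with $\wt Y$ smooth. The map $\nu$ is an isomorphism over $Y \setminus A$ for some analytic subset $A$ of codimension at least $2$, and $H^2(Y,\mu_n) \to H^2(Y \setminus A,\mu_n)$ is surjective. So $\pi^*\beta$ agrees with some $\nu^*\gamma$ on a Zariski open subset. We conclude by i) and Lemma~\ref{lem-basic}.
\end{proof}

We will use the two results on surfaces mentioned in the introduction in the following form.

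\begin{thm}[de Jong~\cite{deJong}]\label{thm-dJ}
Let $K$ be the function field of a complex projective surface. Every class of order $n$ in $\Br(K)$ is split by a field extension of degree $n$.
\end{thm}

\begin{thm}[Huybrechts--Schr\"oer~\cite{HS}]\label{thm-HS}
On an analytic K3 surface, every Brauer class of period $n$ is represented by an Azumaya algebra of rank $n^2$. In particular its index divides $n$.
\end{thm}

\subsection{Sheaves on tori with trivial N\'eron--Severi group}

Let $T$ be a complex torus of dimension $g \ge 2$ with $\NS(T) = 0$, and let $\omega$ be a K\"ahler class on $T$. Then $T$ contains no divisor, and $\Pic(T)$ is the dual torus $\hat T$. Moreover \emph{$\hat T$ contains no curve}, because the class of a curve would be a nonzero Hodge class in $H_2(\hat T,\bQ) \simeq H^2(T,\bQ)$.

Recall that a coherent sheaf on a compact K\"ahler manifold has a Chern character in rational cohomology, which is additive and consists of Hodge classes (see~\cite{Voisin}).

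\begin{thm}[Bando--Siu~\cite{BS}]\label{thm-BS}
Let $\cQ$ be an $\omega$-stable reflexive sheaf with $c_1(\cQ) = 0$ on a compact K\"ahler manifold of dimension $g$. Then $\ch_2(\cQ) \cdot \omega^{g-2} \le 0$, and if equality holds, $\cQ$ is a unitary flat vector bundle.
\end{thm}

\begin{lem}\label{lem-sub}
Let $\cE$ be a nonzero reflexive sheaf on $T$ with $\ch_2(\cE) = 0$. Then $\Hom(L,\cE) \ne 0$ for some $L \in \hat T$.
\end{lem}

\begin{proof}
Take a maximal chain $0 = \cE_0 \subsetneq \cdots \subsetneq \cE_k = \cE$ of saturated subsheaves and let $\cQ_i := \cE_i/\cE_{i-1}$. By maximality, $\cQ_i^{\vee\vee}$ has no nonzero subsheaf of smaller rank, so it is stable. Its first Chern class vanishes since $\NS(T) = 0$. The difference $\ch_2(\cQ_i^{\vee\vee}) - \ch_2(\cQ_i)$ is the class of an effective cycle of codimension $2$, so by Theorem~\ref{thm-BS},
$$\ch_2(\cQ_i) \cdot \omega^{g-2} \le \ch_2(\cQ_i^{\vee\vee}) \cdot \omega^{g-2} \le 0.$$
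The left-hand sides add up to $0$, so equality holds throughout. The sheaf $\cQ_1 = \cE_1$ is reflexive, being saturated in $\cE$. Hence it is unitary flat. As it is stable and $\pi_1(T)$ is abelian, it has rank one.
\end{proof}

\begin{lem}\label{lem-indep}
For every torsion-free sheaf $\cE$ on $T$, the evaluation map
$$\bigoplus_{L \in \hat T} \Hom(L,\cE) \otimes L \to \cE$$
is injective. In particular, $\Hom(L,\cE) \neq 0$ for only finitely many $L$.
\end{lem}

\begin{proof}
Choose a basis of each $\Hom(L,\cE)$. If the lemma fails, there is a minimal finite family of basis vectors $s_j : L_j \to \cE$ such that $\bigoplus L_j \to \cE$ has a nonzero kernel $K$. By minimality every projection $K \to L_j$ is injective, so $K$ has rank one. It is reflexive because $\cE$ is torsion-free, hence invertible. Since $T$ contains no divisor, each $K \to L_j$ is an isomorphism. So the $L_j$ all coincide, and $K$ gives a linear relation with constant coefficients among the $s_j$. This is a contradiction.
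\end{proof}

\section{Torus bundles with classes of large index}\label{sec-lower}

\subsection{Construction of the torus bundle}\label{ssec-X}

Fix $g \ge 2$. Let $T = V/\Lambda$ be a complex torus of dimension $g$ with no nonzero Hodge class in $H^{2k}(T,\bQ)$ for $0 < k < g$. A very general torus has this property (see~\cite{Verbitsky}). Let $C$ be a hyperelliptic curve of genus $g$, embedded in its Jacobian $J = V_J/\Lambda_J$ by means of a Weierstrass point.

The vector space $\Hom_\bZ(\Lambda_J,V)$ has dimension $2g^2$ and its subspace $\Hom_\bC(V_J,V)$ has dimension $g^2$. So we can choose
\begin{equation}\label{eq-phi}
\varphi \in \Hom_\bZ(\Lambda_J,V), \qquad \varphi \notin \Hom_\bC(V_J,V) + \Hom_\bZ(\Lambda_J,\Lambda \otimes \bQ).
\end{equation}
The torus
$$W := (V \oplus V_J)\big/\{(\lambda + \varphi(\mu),\mu) \mid \lambda \in \Lambda,\ \mu \in \Lambda_J\}$$
is an extension of $J$ by $T$. We define $X \subset W$ to be the preimage of $C$. It is a compact K\"ahler manifold of dimension $g+1$, and the projection $f : X \to C$ is a $T$-torsor. In the terminology of~\cite{Claudon}, $f$ is a very general member of the tautological family of $T \times C \to C$. We fix a splitting $W \simeq T \times J$ of real Lie groups. It induces a diffeomorphism $X \simeq T \times C$ and an isomorphism $\pi_1(X) \simeq \Lambda \times \pi_1(C)$.

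\begin{lem}\label{lem-nohodge}
Every Hodge class $\gamma \in H^{2g}(X,\bQ)$ has degree $0$ on the fibers of $f$.
\end{lem}

\begin{proof}
Otherwise we can assume that $f_*\gamma = 1$. By the projection formula, the morphism of Hodge structures
$$H^1(W,\bQ) \to H^1(C,\bQ) = H^1(J,\bQ), \qquad x \mapsto f_*(x_{|X} \cup \gamma)$$
is then a retraction of the pullback map. Dually, there is a $\bC$-linear section $v \mapsto (u(v),v)$ of $V \oplus V_J \to V_J$ which sends $\Lambda_J$ into $H_1(W,\bQ)$. So $\varphi - u$ maps $\Lambda_J$ into $\Lambda \otimes \bQ$, contradicting~\eqref{eq-phi}.
\end{proof}

We identify $\hat T$ with $\Hom(\Lambda,U(1))$. For $L \in \hat T$, let $\cL_L$ be the flat line bundle on $X$ whose factor of automorphy is the character $\pi_1(X) \to \Lambda \xrightarrow{L} U(1)$. Each fiber of $f$ is identified with $T$ up to a translation, and translations act trivially on $\hat T$. So the Picard group of each fiber is canonically $\hat T$, and $\cL_L$ restricts to $L$.

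\subsection{Construction of the Brauer class}\label{ssec-beta}

Fix $n \ge 1$ and let $G := \hat T[n] = \Hom(\Lambda,\mu_n)$. This group is isomorphic to $(\bZ/n)^{2g}$, so we can choose a surjection $\pi_1(C) \to G$. We obtain a surjection
$$\pi_1(X) \to H := (\Lambda/n\Lambda) \times G,$$
hence an \'etale Galois cover $Y \to X$ with group $H$. Let $\wt H := \mu_n \times (\Lambda/n\Lambda) \times G$ be the Heisenberg group, with multiplication
$$(\zeta,\lambda,\chi)(\zeta',\lambda',\chi') = (\zeta\zeta'\chi(\lambda'),\ \lambda + \lambda',\ \chi\chi').$$
It is a central extension of $H$ by $\mu_n$. We define
$$\beta \in H^2(X,\mu_n)$$
to be the obstruction to lifting the $H$-torsor $Y$ to an $\wt H$-torsor. Explicitly, let $s_i$ be local sections of $Y \to X$ over a good cover, write $s_i = h_{ij}s_j$, and lift $h_{ij}$ to $\tilde h_{ij} = \tilde h_{ji}^{-1} \in \wt H$. Then $\beta_{ijk} = \tilde h_{ij}\tilde h_{jk}\tilde h_{ki}$. Pulling back by the $s_i$ identifies the $\wt H$-equivariant coherent sheaves on $Y$ on which $\mu_n$ acts by scalar multiplication with the $\beta$-twisted sheaves on $X$. This identification preserves ranks.

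Let $p : Y \to X' := Y/(\Lambda/n\Lambda)$ be the quotient map. Then $X' = X \times_C C'$, where $C' \to C$ is the \'etale cover with group $G$. Let $f' : X' \to C'$ be the projection, and let $\sigma_\chi$ denote the action of $\chi \in G$ on $X'$ and on $C'$. We keep the notation $\cL_L$ for the pullback of $\cL_L$ to $X'$, so that $\sigma_{\chi*}\cL_L \simeq \cL_L$.

\begin{lem}\label{lem-untwist}
If $X$ carries a $\beta$-twisted sheaf of rank $r$, then $X'$ carries a coherent sheaf $\cF$ of rank $r$ such that
\begin{equation}\label{eq-star}
\sigma_{\chi*}\cF \simeq \cF \otimes \cL_\chi \quad \text{for every } \chi \in G.
\end{equation}
\end{lem}

\begin{proof}
Let $\cF_Y$ be the corresponding equivariant sheaf on $Y$. Write $a_\lambda := (1,\lambda,1)$ and $b_\chi := (1,0,\chi)$. Let $\cF \subset p_*\cF_Y$ be the subsheaf of sections fixed by all the $a_\lambda$. By \'etale descent $\cF_Y = p^*\cF$, so $\cF$ has rank $r$ and
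$$p_*\cF_Y = \cF \otimes p_*\cO_Y = \bigoplus_{\chi \in G} \cF \otimes \cL_\chi,$$
where $a_\lambda$ acts on $\cF \otimes \cL_\chi$ by $\chi(\lambda)^{-1}$. The element $b_\chi$ acts on $p_*\cF_Y$ over $\sigma_\chi$. Since $a_\lambda b_\chi = \chi(\lambda)^{-1}b_\chi a_\lambda$, it maps the summand $\cF$ onto the summand $\cF \otimes \cL_\chi$.
\end{proof}

\subsection{Computation of the index}

For a coherent sheaf $\cF$ on $X'$ and $t \in C'$, let $\cF_t$ be the restriction of $\cF$ to the fiber $X'_t \simeq T$. For $L \in \hat T$, set
$$\cN_L(\cF) := f'_*(\cF \otimes \cL_L^{-1}).$$
If $\cF$ is torsion-free, then it is flat over $C'$. By Grauert's theorem, the fiber of $\cN_L(\cF)$ at a general point $t$ is then $\Hom(L,\cF_t)$.

\begin{lem}\label{lem-constant}
Let $\cF$ be a nonzero reflexive sheaf on $X'$. There exists $L \in \hat T$ such that $\cN_L(\cF)$ has positive rank.
\end{lem}

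\begin{proof}
For all but finitely many $t$, a local equation of $X'_t$ is a nonzero divisor on $\mathcal{E}xt^1(\cF^\vee,\cO_{X'})$. For such $t$, the sheaf $\cF_t$ is the dual of $(\cF^\vee)_t$, so it is reflexive.

We claim that $\ch_2(\cF_t) = 0$. If $g \ge 3$, this holds because $H^4(T,\bQ)$ contains no nonzero Hodge class. If $g = 2$, the direct image of $\ch_2(\cF)$ in $H^4(X,\bQ)$ is a Hodge class whose degree on the fibers of $f$ is $|G| \cdot \deg \ch_2(\cF_t)$, and the claim follows from Lemma~\ref{lem-nohodge}.

Now consider
$$Z := \{(L,t) \in \hat T \times C' \mid \Hom(L,\cF_t) \ne 0\}.$$
This is a closed analytic subset: locally over $C'$ the torsor $X'$ is trivial, and we apply the semicontinuity theorem to the tensor product of $\cF$ with the dual of the Poincar\'e bundle. By Lemmas~\ref{lem-sub} and~\ref{lem-indep}, all but finitely many fibers of $Z \to C'$ are nonempty and finite. So some irreducible component of $Z$ is a compact curve dominating $C'$. As $\hat T$ contains no curve, this component is $\{L\} \times C'$ for some $L$. This $L$ has the required property.
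\end{proof}

\begin{lem}\label{lem-div}
The rank of a coherent sheaf $\cF$ on $X'$ which satisfies~\eqref{eq-star} is divisible by $n^{2g}$.
\end{lem}

\begin{proof}
We argue by induction on $\rk \cF$, the case of rank $0$ being trivial. The double dual of $\cF$ also satisfies~\eqref{eq-star}, so we can assume that $\cF$ is reflexive and nonzero. Choose $L$ as in Lemma~\ref{lem-constant} and let $h := \rk \cN_L(\cF) > 0$. By~\eqref{eq-star},
$$\sigma_{\chi*}\cN_L(\cF) \simeq \cN_{L\chi^{-1}}(\cF),$$
so $\cN_M(\cF)$ has rank $h$ for every $M$ in the coset $LG \subset \hat T$.

For any coherent sheaf $\cE$ on $X'$, let $\Phi(\cE) \subset \cE$ be the image of the evaluation map
\begin{equation}\label{eq-ev}
\bigoplus_{M \in LG} f'^*\cN_M(\cE) \otimes \cL_M \to \cE.
\end{equation}
For $\cE = \cF$, the restriction of~\eqref{eq-ev} to a general fiber of $f'$ is injective by Lemma~\ref{lem-indep}. Hence
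$$\rk \Phi(\cF) = |G| \cdot h = n^{2g}h.$$

The subsheaf $\Phi(\cE)$ is functorial in $\cE$. We have $\Phi(\sigma_{\chi*}\cE) = \sigma_{\chi*}\Phi(\cE)$ because the $\cL_M$ are $G$-invariant. We have $\Phi(\cE \otimes \cL_\chi) = \Phi(\cE) \otimes \cL_\chi$ because $LG$ is stable under multiplication by $\chi$. So the isomorphisms~\eqref{eq-star} map $\sigma_{\chi*}\Phi(\cF)$ onto $\Phi(\cF) \otimes \cL_\chi$, and $\cF/\Phi(\cF)$ satisfies~\eqref{eq-star}. Its rank is $\rk \cF - n^{2g}h$, which is divisible by $n^{2g}$ by induction.
\end{proof}

\begin{pro}\label{pro-index}
We have $\ind(\beta) = n^{2g}$, and there is a $\beta$-twisted vector bundle of this rank.
\end{pro}

\begin{proof}
Lemmas~\ref{lem-untwist} and~\ref{lem-div} show that $n^{2g} \mid \ind(\beta)$. Let $E$ be the representation of $\wt H$ induced by the character $(\zeta,\lambda,1) \mapsto \zeta$ of the subgroup $\mu_n \times (\Lambda/n\Lambda)$. It has dimension $n^{2g}$, and $\cO_Y \otimes E$ defines a $\beta$-twisted vector bundle.
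\end{proof}

\section{Upper bounds for fibrations}\label{sec-upper}

Throughout this section and the Appendix, $n$ is a positive integer and
$$m := n \ \text{ if $n$ is odd}, \qquad m := 2n \ \text{ if $n$ is even}.$$

\subsection{Torus fibrations over a curve}

Let $U \to B^\circ$ be a differentiable fiber bundle whose fiber is a real torus of dimension $2g$ and whose base is aspherical. Then $U$ is aspherical, and there is an exact sequence
$$1 \to \bZ^{2g} \to \Pi := \pi_1(U) \to \Gamma := \pi_1(B^\circ) \to 1.$$
In particular $H^2(U,\mu_n) = H^2(\Pi,\mu_n)$, and we can apply Lemma~\ref{lem-app} of the Appendix to any class $\beta$ in this group. We will use the notation $r$, $\delta$, $\Gamma_j$, $\Pi_j$, $\epsilon_j$, $\gamma_j$ of that lemma. When $B^\circ$ is a point, we have $r \mid n^g$ and we recover the following known bound~\cite{EN}.

\begin{lem}\label{lem-torus}
On a complex torus of dimension $g$, the index of a class in $H^2(-,\mu_n)$ divides $n^g$. \qed
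\end{lem}

\begin{pro}\label{pro-curve}
Assume that $B^\circ$ is a smooth affine curve, and let $\beta \in H^2(U,\mu_n)$. The greatest common divisor of the ranks of the $\beta$-twisted local systems on $U$ divides $n^{2g}$.
\end{pro}

\begin{proof}
The groups $\Gamma_j$ are free, so the classes $\gamma_j$ vanish. Hence $\Pi_j$ has an $r$-dimensional projective representation with multiplier $\beta_{|\Pi_j}$. Inducing it to $\Pi$, we obtain a $\beta$-twisted local system of rank $r[\Gamma : \Gamma_j]$. The greatest common divisor of these ranks divides
$$\sum_j \epsilon_j\, r\,[\Gamma : \Gamma_j] = \frac{\delta}{r}\, n^{2g},$$
which divides $n^{2g}$ because $\delta \mid r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}.i)]
Let $n := \per(\alpha)$ and lift $\alpha$ to $\beta \in H^2(X,\mu_n)$. Let $B^\circ \subset B$ be an affine Zariski open subset over which $f$ is smooth. We apply Proposition~\ref{pro-curve} to $U := f^{-1}(B^\circ)$, with $g = d-1$, and conclude by Lemma~\ref{lem-flat}.
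\end{proof}

\subsection{Torus fibrations over a surface}

Over a surface the classes $\gamma_j$ need not vanish, and we kill them by de Jong's theorem.

\begin{proof}[Proof of Theorem~\ref{thm-upper}.ii)]
Let $n$ and $\beta$ be as above, and let $g := d-2$. By Artin's theorem on good neighborhoods~\cite[\S 3--4]{SGA4}, there is an aspherical Zariski open subset $B^\circ \subset B$ over which $f$ is smooth. Apply Lemma~\ref{lem-app} to the restriction of $\beta$ to $U := f^{-1}(B^\circ)$.

The subgroup $\Gamma_j$ defines a finite \'etale cover $B_j \to B^\circ$, which is algebraic. By the comparison theorem~\cite[\S 4]{SGA4}, we can regard $\gamma_j$ as an \'etale cohomology class in $H^2(B_j,\mu_{rm})$. For every extension $K$ of $\bC$, the group $H^2(K,\mu_{rm})$ is the $rm$-torsion of $\Br(K)$. So by Theorem~\ref{thm-dJ}, $\gamma_j$ vanishes over an extension of $\bC(B_j)$ whose degree divides $rm$. It therefore vanishes on some smooth surface $B'_j$ with this function field, which we can take \'etale over $B_j$.

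Let $\bar B'_j \to B$ be a projective compactification of $B'_j \to B$. Let $X_j$ be a desingularization of the closure of $U_j := U \times_{B^\circ} B'_j$ in $X \times_B \bar B'_j$, chosen to be an isomorphism over $U_j$. The map $X_j \to X$ is generically finite, and its degree divides $rm[\Gamma : \Gamma_j]$. As $\gamma_j$ vanishes on $B'_j$, the projective representation of $\Pi_j$ gives a local system of rank $r$ on $U_j$ twisted by the pullback of $\beta$. By Lemmas~\ref{lem-flat} and~\ref{lem-basic},
$$\ind(\alpha) \mid r^2m\,[\Gamma : \Gamma_j]$$
for every $j$. Hence $\ind(\alpha)$ divides $r^2m\sum_j \epsilon_j[\Gamma : \Gamma_j] = \delta m n^{2g}$. This number divides $2^{g+1}n^{2g+1} = 2^{d-1}n^{2d-3}$.
\end{proof}

\subsection{$\bP^1$-fibrations over a non-projective surface}

\begin{pro}\label{pro-conic}
Let $f : X \to S$ be a fibration with general fiber $\bP^1$ over a non-projective compact K\"ahler surface. Then $\ind(\beta) \mid m^2$ for every $\beta \in H^2(X,\mu_n)$.
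\end{pro}

\begin{proof}
We can assume that $S$ is minimal. Let $S^\circ \subset S$ be a Zariski open subset over which $f$ is smooth, and let $U := f^{-1}(S^\circ)$. Regard $\beta$ as a class with coefficients in $\mu_m \simeq \bZ/m$. By the choice of $m$, its degree on the general fiber of $f$ lies in $2 \cdot (\bZ/m)$. The class $c_1(K_X)$ has degree $-2$ on this fiber, and adding a multiple of it to $\beta$ does not change the Brauer class. So we can assume that the degree of $\beta$ is $0$. By the Gysin sequence,
$$\beta_{|U} = f^*\gamma \quad\text{for some } \gamma \in H^2(S^\circ,\mu_m).$$
We now use the classification of surfaces~\cite{BHPV}.

If $a(S) = 1$, then $S$ has an elliptic fibration over a projective curve, and every curve of $S$ lies in a fiber. After shrinking, $S^\circ$ is thus a smooth elliptic fibration over an affine curve. By Proposition~\ref{pro-curve}, the ranks of the $\gamma$-twisted local systems on $S^\circ$ have a greatest common divisor dividing $m^2$. We pull these local systems back to $U$ and apply Lemma~\ref{lem-flat}.

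If $a(S) = 0$, then $S$ is either a torus containing no curve, or a K3 surface whose curves form ADE configurations of smooth rational curves. In both cases the connected components of $D := S \setminus S^\circ$ are simply connected, so
$$H^3(S,S^\circ;\mu_m) \simeq H_1(D,\mu_m) = 0.$$
Hence $\gamma$ extends to a class $\bar\gamma \in H^2(S,\mu_m)$. By Corollary~\ref{cor-open} and Lemma~\ref{lem-basic}, we have $\ind(\beta) = \ind(f^*\bar\gamma) \mid \ind(\bar\gamma)$. Finally $\ind(\bar\gamma) \mid m^2$, by Lemma~\ref{lem-torus} or Theorem~\ref{thm-HS}.
\end{proof}

\section{The exponent $2d-2$ is attained, and is optimal for threefolds}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $X$ and $\beta$ be as in Section~\ref{sec-lower} with $g = d-1$, and let $\alpha$ be the Brauer class of $\beta$. By Proposition~\ref{pro-index}, $\ind(\alpha) = n^{2d-2}$. The period of $\alpha$ divides $n$, and Theorem~\ref{thm-upper}.i) gives $n^{2d-2} \mid \per(\alpha)^{2d-2}$. So $\per(\alpha) = n$, which proves the first statement.

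As $C$ is embedded by means of a Weierstrass point, the involution $-1$ of $W$ restricts to an involution $\iota$ of $X$. It has finitely many fixed points and acts by $-1$ on their tangent spaces. Let $\nu : \wt X \to X$ be the blow-up of these points and let $q : \wt X \to X^+ := \wt X/\iota$ be the quotient map. Then $X^+$ is a compact K\"ahler manifold, with a torus fibration over $C/\iota = \bP^1$.

We check that $X^+$ is simply connected. The map $X^+ \to X/\iota$ contracts finitely many projective spaces to points, so it induces an isomorphism of fundamental groups. Under the diffeomorphism $X \simeq T \times C$, the involution $\iota$ is the product of $-1$ and the hyperelliptic involution. Thus $X/\iota$ is the quotient of $V \times \wt C$ by $\Lambda \rtimes \Delta$, where $\wt C$ is the universal cover of $C$ and $\Delta$ is the orbifold fundamental group of $C/\iota$. The group $\Delta$ is generated by involutions $s$ which have a fixed point in $\wt C$ and act on $V$ by $-1$. So $\Lambda \rtimes \Delta$ is generated by the elements $(\lambda,s)$, each of which has a fixed point in $V \times \wt C$. By Armstrong's theorem~\cite{Armstrong}, the quotient is simply connected.

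Now let $n$ be odd. The involution $\iota$ acts by $-1$ on $H_1(X,\bZ)$, hence by inversion on its quotient $H$. The inversion of $H$ lifts to the automorphism $(\zeta,\lambda,\chi) \mapsto (\zeta,-\lambda,\chi^{-1})$ of $\wt H$, which is the identity on $\mu_n$. So $\iota^*\beta = \beta$. Since $n$ is odd, it follows that $\nu^*\beta = q^*\beta^+$ for some $\beta^+ \in H^2(X^+,\mu_n)$. Lemma~\ref{lem-basic} gives $\ind(\nu^*\beta) = n^{2d-2}$, and then
$$n^{2d-2} \mid \ind(\beta^+) \mid 2n^{2d-2}.$$
By Lemma~\ref{lem-basic}.iii), $\ind(\beta^+)$ is odd, so it equals $n^{2d-2}$. As before, Theorem~\ref{thm-upper}.i) shows that the Brauer class of $\beta^+$ has period $n$.
\end{proof}

For Theorem~\ref{thm-three} we need the bimeromorphic classification of non-projective K\"ahler threefolds. It is due to Fujiki~\cite{Fujiki}, except for the fact that simple threefolds are torus quotients, which follows from the abundance theorem for K\"ahler threefolds~\cite{CHP,DO}. An account can be found in~\cite{Lin}.

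\begin{thm}[Fujiki, Campana--H\"oring--Peternell]\label{thm-class}
A non-projective compact K\"ahler threefold $X$ is bimeromorphic to one of the following:
\begin{enumerate}[label=\roman*)]
\item the total space of a torus fibration over a projective curve or surface;
\item the total space of a fibration with general fiber $\bP^1$ over a non-projective compact K\"ahler surface;
\item a quotient $(S \times B)/G$, where $S$ is a compact K\"ahler surface with $a(S) = 0$, $B$ is a smooth projective curve, and $G$ is a finite group acting diagonally;
\item a quotient $T/G$ of a three-dimensional complex torus by a finite group.
\end{enumerate}
If $a(X) = 2$, then $X$ is bimeromorphic to an elliptic fibration over a projective surface.
\end{thm}

We also use two bounds on finite groups. By Minkowski's theorem~\cite{Serre}, the order of a finite subgroup of $\GL_6(\bZ)$ divides $c = 2^{10} \cdot 3^4 \cdot 5 \cdot 7$. A finite group of automorphisms of a non-projective K3 surface is symplectic and its elements have order at most $8$~\cite{Nikulin}, and it embeds in the Mathieu group $M_{23}$~\cite{Mukai}. So its order divides $2^7 \cdot 3^2 \cdot 5 \cdot 7$, which divides $c$.

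\begin{proof}[Proof of Theorem~\ref{thm-three}]
Let $n := \per(\alpha)$. We go through the cases of Theorem~\ref{thm-class}, using Corollary~\ref{cor-open}.ii) to change the bimeromorphic model and to pass to finite covers.

In case i), Theorem~\ref{thm-upper} gives $\ind(\alpha) \mid n^4$ if the base is a curve, and $\ind(\alpha) \mid 4n^3$ if it is a surface. In case ii), Proposition~\ref{pro-conic} gives $\ind(\alpha) \mid 4n^2$.

In case iii), the group $G$ acts on the unique minimal model of $S$, so we can assume that $S$ is a K3 surface or a torus. After dividing $B$ by the kernel of $G \to \mathrm{Aut}(S)$, we can assume that $G$ acts faithfully on $S$. Suppose first that $S$ is a K3 surface, so that $|G|$ divides $c$. We have
$$H^2(S \times B,\mu_n) = H^2(S,\mu_n) \oplus H^2(B,\mu_n),$$
and the second summand is generated by the class of a divisor. So every class on $S \times B$ killed by $n$ is pulled back from such a class on $S$, and Theorem~\ref{thm-HS} gives $\ind(\alpha) \mid cn$. Suppose next that $S$ is a torus, and let $G_0 \subset G$ be the subgroup acting on $S$ by translations. Then $G/G_0$ embeds in $\GL_4(\bZ)$, so its order divides $c$. The general fiber of $(S \times B)/G_0 \to B/G_0$ is a torus, so Theorem~\ref{thm-upper} gives $\ind(\alpha) \mid cn^4$.

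In case iv), after dividing $T$ by the translations contained in $G$, we can assume that $G$ embeds in $\GL_6(\bZ)$. Lemma~\ref{lem-torus} gives $\ind(\alpha) \mid cn^3$.

Thus $\ind(\alpha) \mid cn^4$ in every case. If $a(X) = 0$, only cases ii) and iv) occur. If $a(X) = 2$, we are in case i) over a surface. So $\ind(\alpha) \mid cn^3$ when $a(X) \ne 1$. If $n$ is prime to $210$, then so is $\ind(\alpha)$ by Lemma~\ref{lem-basic}.iii), and the factor $c$ can be omitted.

Finally, the threefold constructed in Section~\ref{sec-lower} for $g = 2$ is not projective, since it contains the non-projective torus $T$. It carries classes of period $n$ and index $n^4$ for all $n$, so the exponent $4$ cannot be lowered.
\end{proof}

\section{Appendix: A lemma on projective representations}

The following lemma is an application of Clifford theory. We prove it in full because the exact constants matter. Recall that $m = n$ if $n$ is odd and $m = 2n$ if $n$ is even.

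\begin{lem}\label{lem-app}
Let $1 \to \Lambda \to \Pi \to \Gamma \to 1$ be an exact sequence of groups with $\Lambda \simeq \bZ^{2g}$, and let $\beta \in H^2(\Pi,\mu_n)$. There exist positive integers $r \mid n^g$ and $\delta \mid \gcd(r,2^g)$, finitely many subgroups $\Gamma_j \subset \Gamma$ of finite index, signs $\epsilon_j = \pm 1$, and classes $\gamma_j \in H^2(\Gamma_j,\mu_{rm})$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item We have $\sum_j \epsilon_j[\Gamma : \Gamma_j] = \delta n^{2g}/r^2$.
\item The preimage $\Pi_j \subset \Pi$ of $\Gamma_j$ has a projective representation of dimension $r$ whose multiplier in $H^2(\Pi_j,\bC^\times)$ is the product of $\beta_{|\Pi_j}$ and the inflation of $\gamma_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\wt\Pi$ be the central extension of $\Pi$ by $\mu_n$ defined by $\beta$. A tilde will denote the preimage in $\wt\Pi$ of a subgroup, or a lift of an element. The commutator in $\wt\Lambda$ defines an alternating pairing $e : \Lambda \times \Lambda \to \mu_n$. Its radical $R$ contains $n\Lambda$, and $\wt R$ is the center of $\wt\Lambda$. As $e$ is nondegenerate on $\Lambda/R$, we have $[\Lambda : R] = r^2$ for some $r \mid n^g$.

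Call a character $\chi$ of $\wt R$ \emph{admissible} if it is the identity on $\mu_n$. By the Stone--von Neumann theorem, each admissible $\chi$ is the central character of a unique irreducible representation $\rho_\chi$ of $\wt\Lambda$, and $\dim \rho_\chi = r$. The conjugation action of $\wt\Pi$ on the admissible characters factors through $\Gamma$.

We first construct a finite $\Gamma$-stable set of admissible characters. For $\lambda \in \Lambda$, the element $\tilde\lambda^n \in \wt R$ does not depend on the lift $\tilde\lambda$, and
\begin{equation}\label{eq-power}
(\tilde\lambda\tilde\mu)^n = \eta(\lambda,\mu)\,\tilde\lambda^n\tilde\mu^n, \qquad \eta := e^{n(n-1)/2}.
\end{equation}
The pairing $\eta$ takes values in $\{\pm 1\}$ and is trivial if $n$ is odd. Its radical $\Lambda_0$ contains $R$ and $2\Lambda$. So $\Lambda/\Lambda_0$ is a symplectic vector space over $\bZ/2$, and its order is $\delta^2$ for some $\delta \mid \gcd(r,2^g)$. Let $Q$ be the set of functions $q : \Lambda/\Lambda_0 \to \{\pm 1\}$ such that
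$$q(\lambda + \mu) = \eta(\lambda,\mu)\,q(\lambda)\,q(\mu).$$
Each $q \in Q$ has an Arf invariant $\Arf(q) = \delta^{-1}\sum_\lambda q(\lambda) \in \{\pm 1\}$. The set $Q$ is a torsor under $\Hom(\Lambda/\Lambda_0,\{\pm 1\})$, so $\sum_q q(\lambda) = 0$ for $\lambda \neq 0$. Therefore
\begin{equation}\label{eq-arf}
\sum_{q \in Q} \Arf(q) = \delta.
\end{equation}

Let $\Omega$ be the set of admissible $\chi$ such that the function $q_\chi : \lambda \mapsto \chi(\tilde\lambda^n)$ belongs to $Q$. For each $q \in Q$, the formula $\zeta\tilde\lambda^n \mapsto \zeta q(\lambda)$, where $\zeta \in \mu_n$, defines a character of the preimage of $n\Lambda$, by~\eqref{eq-power}. This character has $[R : n\Lambda] = n^{2g}/r^2$ extensions to $\wt R$. So every fiber of the map $\Omega \to Q$ has $n^{2g}/r^2$ elements. The group $\Gamma$ preserves $e$, hence it preserves $\Omega$ and the function $\chi \mapsto \Arf(q_\chi)$. Choose representatives $\chi_j$ of the $\Gamma$-orbits in $\Omega$, let $\Gamma_j$ be the stabilizer of $\chi_j$, and set $\epsilon_j := \Arf(q_{\chi_j})$. Then i) follows from~\eqref{eq-arf}.

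For ii), fix $j$ and write $\rho := \rho_{\chi_j}$. Choose a set-theoretic section $s : \Gamma_j \to \wt\Pi_j$ with $s(1) = 1$. By the uniqueness of $\rho$, for each $u \in \Gamma_j$ there is $A_u \in \SL_r(\bC)$, with $A_1 = 1$, such that
$$A_u\,\rho(y)\,A_u^{-1} = \rho\big(s(u)\,y\,s(u)^{-1}\big) \quad\text{for all } y \in \wt\Lambda.$$
Let $z(u,v) := s(u)s(v)s(uv)^{-1} \in \wt\Lambda$. By Schur's lemma,
$$A_uA_v = \gamma(u,v)\,\rho(z(u,v))\,A_{uv}$$
for some $\gamma(u,v) \in \bC^\times$. For every $y \in \wt\Lambda$, the matrix $\rho(y)^n$ is the scalar given by a value of $q_{\chi_j}$, so $\rho(y)^m = 1$. Taking determinants, we obtain $\gamma(u,v)^{rm} = 1$.

Define $A : \wt\Pi_j \to \GL_r(\bC)$ by $A(y\,s(u)) := \rho(y)A_u$. If $x,x' \in \wt\Pi_j$ lie over $u,v \in \Gamma_j$, the two relations above give
$$A(x)A(x') = \gamma(u,v)\,A(xx').$$
So $\gamma$ is a $2$-cocycle, and we let $\gamma_j \in H^2(\Gamma_j,\mu_{rm})$ be its class. Since $A(\zeta x) = \zeta A(x)$ for $\zeta \in \mu_n$, the composition of $A$ with a set-theoretic section of $\wt\Pi_j \to \Pi_j$ is a projective representation of $\Pi_j$ with the multiplier required in ii).
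\end{proof}

\end{document}
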